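\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\SI}{{\rm SI}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\nil}{\mathfrak{n}}

\begin{document}

\title{Aperiodic Schur roots and cluster structures on semi-invariants}
\author{Claude}
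\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we study a problem of Paquette and Weyman: for which acyclic quivers $Q$ and dimension vectors $d$ does the ring of semi-invariants $\SI(Q,d)$ have a cluster structure with homogeneous variables? To an ordering of the arrows we attach a product of partial rotations of a finite set, and we call $d$ aperiodic if this product is nilpotent for some ordering. We prove that $\SI(Q,d)$ is a graded upper cluster algebra for every aperiodic Schur root $d$. No flags and no one-dimensional vertices are required. This covers the coordinate rings of all Kronecker moduli spaces with coprime dimension vector, the Schur roots of trees that are coprime for the canonical weight, and every indivisible dimension vector as soon as $Q$ has enough arrows. The proof equips a general representation with a canonical flag and deduces from it an open torus with log-canonical coordinates. Finally, for wild roots of Kronecker quivers and for quivers with enough arrows, we show that no homogeneous cluster structure exists when $\gcd(d)$ is not squarefree.
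\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, $Q$ an acyclic quiver and $d$ a dimension vector. The ring of semi-invariants $\SI(Q,d)$ contains the homogeneous coordinate rings of all moduli spaces of $d$-dimensional representations. It is spanned by determinants \cite{DW}, but its multiplicative structure is understood in few cases. For a real Schur root it is a polynomial ring \cite{SK}. For an isotropic Schur root, Paquette and Weyman \cite{PW}, building on \cite{SW}, proved that it is a polynomial ring or a hypersurface. They observed that the equation of the hypersurface is an exchange relation, and they asked for which pairs $(Q,d)$ the ring $\SI(Q,d)$ has a cluster structure with homogeneous variables \cite[Section 6]{PW}.

Beyond the isotropic case, such structures are known for Grassmannians \cite{Scott} and for many configurations of vectors and covectors \cite{FP,Fu}. Fei, who made the upper cluster algebra the standard form of the question, treated triple flags \cite{Fei1}, flagged Kronecker quivers \cite{Fei3} and quivers obtained from known ones by projection \cite{Fei2}; see also \cite{FW}. All these constructions start from a dimension vector with an entry equal to one, which supplies the vectors or flags used to write down cluster variables. A general Schur root comes with no such data. As far as we know, the problem was open even for the generalized Kronecker quiver with a general coprime dimension vector.

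We show that the flags can be produced by the representation itself. Each arrow $i\to j$ defines a rotation of a cycle of length $d_i+d_j$. Composing these rotations in some order gives a partial permutation of the simple roots of $\GL_d(k)$, and we call $d$ \emph{aperiodic} if it is nilpotent for some order (Definition \ref{DefAp}). Our main result, Theorem \ref{MainTheo}, says that \emph{$\SI(Q,d)$ is a graded upper cluster algebra for every aperiodic Schur root $d$}. In particular, this holds for all Kronecker quivers with $\gcd(d)=1$, for the Schur roots of a tree that are coprime for the canonical weight, and for every indivisible $d$ once $Q$ has enough arrows (Corollary \ref{CorMain}). Indivisibility cannot be dropped. For wild roots of Kronecker quivers and for quivers with enough arrows, there is no homogeneous cluster structure when $\gcd(d)$ is not squarefree. If $\gcd(d)$ is a prime, such a structure would force all division algebras of that degree over extensions of $k$ to be cyclic (Corollary \ref{CorNo}).

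For the proof, we transport a flag through the arrows, one after the other. If $d$ is aperiodic, a general representation has exactly one flag that comes back to itself. Comparing this flag with its successive transports gives an open torus, on which an invariant bracket turns out to be log-canonical. Factoriality then produces the exchange relations. Several ideas used here are due to others. The comparison of flags is a variant of Deodhar's decomposition \cite{De}, which is used for character varieties in \cite{Mellit} and for braid varieties in \cite{CGGLSS,GLSS}; our dimension count is modelled on Mellit's. The bracket is of the type introduced by Fock and Rosly \cite{FR}; see also \cite{VdB}. Recovering a cluster structure from a bracket and prime elements is the method of \cite{GSV1,GY}. Our condition resembles the nilpotency of a Belavin--Drinfeld triple, and we borrow its name from \cite{GSV2}. The Brauer class used in the last section is the one studied in \cite{Sch,RS}.

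We do not solve the problem of \cite{PW} in all cases. Indivisible roots that are not aperiodic are not covered, nor are roots with squarefree $\gcd(d)>1$. We also do not decide when the upper cluster algebra is generated by its cluster variables.

\section{Preliminaries}

Throughout, $Q=(Q_0,Q_1)$ is a connected acyclic quiver with $r$ arrows and $d$ is a sincere dimension vector. We set $|d|=\sum_i d_i$ and $V_i=k^{d_i}$.

\subsection{Representations and semi-invariants} Let $X=\rep(Q,d)=\bigoplus_{a:i\to j}\Hom(V_i,V_j)$. The group $G=\prod_i\GL(V_i)$ acts on $X$. Its Lie algebra is $\gl$, and $B$, $N$, $T$ are its subgroups of upper triangular, unipotent upper triangular and diagonal matrices. We write $\SL_d=\prod_i\SL(V_i)$ and $R=\SI(Q,d)=k[X]^{\SL_d}$. Since $\SL_d$ is connected and has no characters, $R$ is factorial, and its units are the scalars. The ring $R$ is graded by the character group $\Gamma$ of $G$, and also by the degrees in the individual arrows. Unless we say $\Gamma$-homogeneous, \emph{homogeneous} refers to both gradings.

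The Euler form is $\langle e,e'\rangle=\sum_i e_ie'_i-\sum_{a:i\to j}e_ie'_j$. The vector $d$ is a \emph{Schur root} if a general $x\in X$ has only scalar endomorphisms. The \emph{canonical weight} is $\sigma=\langle d,-\rangle-\langle -,d\rangle$. A point of $X$ is $\sigma$-\emph{stable} if $\sigma(e)<0$ for the dimension vector $e$ of each proper non-zero subrepresentation \cite{King}. Stable points have only scalar endomorphisms.

\subsection{Upper cluster algebras} A \emph{seed} consists of algebraically independent elements $y_1,\dots,y_m$, called an \emph{extended cluster}, each mutable or frozen, together with a vector $b_u\in\Z^m$ for each mutable index $u$. The matrix with columns $b_u$ is required to have skew-symmetrizable mutable part. The seed has \emph{full rank} if the $b_u$ are linearly independent. Mutation at $u$ replaces $y_u$ by $y_u'=(y^{b_u^+}+y^{b_u^-})/y_u$, where $b_u^\pm$ are the positive and negative parts of $b_u$, and changes the matrix by the usual rule. As in \cite{Fei1}, the \emph{upper cluster algebra} consists of the elements that are, in every seed obtained by mutations, Laurent polynomials with non-negative exponents in the frozen variables. It is \emph{graded} if all variables of all seeds are homogeneous. For this it suffices that the $y_u$ be homogeneous and that the $y^{b_u}$ have degree zero.

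By \cite[Cor. 1.9]{BFZ}, for a seed of full rank, an element that is a Laurent polynomial in this seed and in the adjacent seeds is a Laurent polynomial in all seeds. Moreover, the order of vanishing along a frozen variable is the same in all seeds, because a frozen variable never divides an exchange binomial.

\subsection{Log-canonical coordinates} We will detect cluster structures with the following tool, in the spirit of \cite{GSV1,GY}.

\begin{Prop}\label{PropCriterion}
Let $\{-,-\}$ be a skew-symmetric biderivation of $R$ and let $f\in R$ be homogeneous. Assume that $R[1/f]=\bigoplus_{\lambda\in\Lambda}kz^\lambda$ is the group algebra of a lattice $\Lambda$, that the $z^\lambda$ are homogeneous, and that
$$\{z^\lambda,z^{\lambda'}\}=\omega(\lambda,\lambda')z^{\lambda+\lambda'}$$
for an integral skew-symmetric form $\omega$. Assume also that no $\lambda\neq0$ satisfies both $\deg z^\lambda=0$ and $\omega(\lambda,-)=0$. Then $R$ is a graded upper cluster algebra of full rank, and the prime factors of $f$, suitably scaled, form an extended cluster.
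\end{Prop}

\begin{proof}
Let $y_1,\dots,y_m$ be the distinct prime factors of $f$. Up to scalars, the units of $R[1/f]$ are the $z^\lambda$, and they are also the Laurent monomials in the $y_u$. So we may assume that $y_u=z^{\epsilon_u}$ for a basis $(\epsilon_u)$ of $\Lambda$. Fix $u$ and set
$$A=k[y_l^{\pm1}\mid l\ne u],\qquad R_u=R[y_l^{-1}\mid l\neq u],\qquad I=A\cap y_uR_u.$$
The ring $R$ is the intersection of the $R_u$, and $I$ is a prime ideal of $A$. If $I=0$, then $R_u=A[y_u]$ and we declare $u$ frozen. Otherwise we declare $u$ mutable.

Let $u$ be mutable. The derivations $y_l^{-1}\{y_l,-\}$ with $l\neq u$, and the derivations given by the gradings, preserve $R_u$ and have all monomials as eigenvectors. Hence they preserve $I$. It follows that $I$ is generated by $I\cap k[L]$, where $L$ is the lattice of all $\lambda\in\sum_{l\ne u}\Z\epsilon_l$ with $\deg z^\lambda=0$ and $\omega(\lambda,\epsilon_l)=0$ for $l\neq u$. By hypothesis, $\omega(-,\epsilon_u)$ is injective on $L$. Therefore $L=\Z b_u$ with $\omega(b_u,\epsilon_u)>0$, and $I$ is generated by $y^{b_u}+c_u$ for some $c_u\in k^\times$.

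Since $\omega(b_u,\epsilon_l)=0$ for $l\ne u$, the $b_u$ are linearly independent. After rescaling the variables, we may thus assume that all $c_u$ are $1$. The equality $\omega(b_u,b_l)=\omega(b_u,\epsilon_u)(b_l)_u$ shows that the mutable part of the matrix $(b_u)$ is skew-symmetrizable. So we have a seed of full rank, with $\deg y^{b_u}=0$.

Let $P=y^{b_u^+}+y^{b_u^-}$, $y_u'=P/y_u\in R_u$ and $A'=A[y_u,y_u']$. Then $A'/y_uA'$ is the polynomial ring $(A/P)[y_u']$. The derivation $\{y_u,-\}$ preserves $A'$ and $R_u$, kills $y_u$ and sends $A$ into $y_uA$. It sends $y_u'$ to an element of $A$ congruent to $\omega(\epsilon_u,b_u)y^{b_u^+}$ modulo $P$. Thus it acts on $(A/P)[y_u']$ as a unit times $\partial/\partial y_u'$. The kernel of $(A/P)[y_u']\to R_u/y_uR_u$ is stable under this derivation and meets $A/P$ trivially, so it is zero. Since $R_u\subseteq A'[1/y_u]$, we get
$$R_u=A'=A[y_u^{\pm1}]\cap A[y_u'^{\pm1}].$$
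Hence $R$ consists of the elements that are Laurent polynomials in our seed and in the adjacent ones, with no pole along the frozen variables. This is the upper cluster algebra.
\end{proof}

\section{Aperiodic dimension vectors}

In this section, we define our combinatorial condition and verify it in three situations. Let $D=\{(i,s)\mid i\in Q_0,\ 1\le s\le d_i\}$. This set indexes the standard basis of $\bigoplus_iV_i$. An element $(i,s)$ with $s<d_i$ is called a \emph{gap}; we think of it as lying between $(i,s)$ and $(i,s+1)$.

Whenever an arrow $a:i\to j$ is under discussion, we write $p=d_i$ and $q=d_j$. We give the number $s$ to $(i,s)$ and the number $p+s$ to $(j,s)$. Let $\rho_a$ be the permutation of $D$ that adds $p$ modulo $p+q$ to these numbers and fixes the elements at the other vertices. Let $\gamma_a$ be its restriction to the gaps, left undefined at the gap with number $q$, if there is one. Explicitly, the gap with number $s$ goes to $(j,s)$ if $s<q$, and to $(i,s-q)$ if $s>q$. So $\gamma_a$ is a partially defined injection from gaps to gaps.

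\begin{Defn}\label{DefAp}
Order the arrows and name them $1,\dots,r$ accordingly. Set $\rho=\rho_r\cdots\rho_1$ and $\gamma=\gamma_r\cdots\gamma_1$. The ordering is \emph{aperiodic} if some power of $\gamma$ is nowhere defined or, equivalently, if $\gamma$ has no periodic gap. We say that $d$ is \emph{aperiodic} if some ordering is aperiodic.
\end{Defn}

\begin{Prop}\label{PropKron}
If $Q$ has two vertices, then $d=(p,q)$ is aperiodic if and only if $\gcd(p,q)=1$.
\end{Prop}

\begin{proof}
All the $\gamma_a$ add $p$ modulo $p+q$. A number reaches $q$ under repeated addition of $p$ if and only if it is divisible by $\gcd(p,q)$.
\end{proof}

\begin{Prop}\label{PropTree}
Assume that the underlying graph of $Q$ is a tree and that $\sigma(e)\neq0$ for all dimension vectors $e\le d$ other than $0$ and $d$. Then every ordering is aperiodic.
\end{Prop}

\begin{proof}
Let $O_0$ be a periodic orbit of $\gamma$ and set $O_a=\gamma_a(O_{a-1})$. Let $e^a_i$ be the number of elements of $O_a$ at the vertex $i$. For $a:i\to j$, the vector $e^a-e^{a-1}$ is a multiple of the difference of the unit vectors at $j$ and $i$. These differences are linearly independent since $Q$ is a tree, and $e^r=e^0$. So all the $e^a$ equal a single vector $e\ne0$, with $e_i<d_i$ for all $i$. Under $\gamma_a$, the second coordinate of a gap gains $d_i$ if the gap starts at $j$, and loses $d_j$ if it ends at $i$. Summing over the orbit and over the arrows gives $0=\sum_{a:i\to j}(d_ie_j-d_je_i)=-\sigma(e)$, a contradiction.
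\end{proof}

Call two vertices \emph{strongly joined} if there are at least $|d|^2$ arrows between them. We say that $Q$ has \emph{enough arrows} for $d$ if it has at least two vertices and the graph of strongly joined pairs is connected.

\begin{Prop}\label{PropMany}
Assume that $Q$ has enough arrows for $d$.
\begin{enumerate}[$(1)$]
\item The points of $X$ that are not $\sigma$-stable form a subset of codimension at least $|d|^2/4$. In particular, $d$ is a Schur root.
\item If $\gcd(d)=1$, then $d$ is aperiodic.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $d=e+e'$ with $e,e'$ non-zero. The points having a subrepresentation of dimension vector $e$ form the image of a vector bundle over a product of Grassmannians, whose total space has dimension $\dim X+\langle e,e'\rangle$. If $\sigma(e)\geq0$, then $\langle e,e'\rangle\le\langle e',e\rangle$, and so
$$-2\langle e,e'\rangle\ \ge\ \sum_{a:i\to j}(e_ie'_j+e'_ie_j)-2\sum_ie_ie'_i.$$
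By connectedness, $e_ie'_j+e'_ie_j\ge1$ for some strongly joined pair. As $\sum_i e_ie_i'\le|d|^2/4$, we obtain (1).

For (2), consider words in the maps $\gamma_a$, where $a$ runs through the arrows between strongly joined vertices. Let $S$ be the set of gaps at which all such words are defined. Each of these $\gamma_a$ permutes $S$. Let $S_i$ be the set of integers congruent modulo $d_i$ to some $s$ with $(i,s)\in S$. For such an arrow $a:i\to j$, the numbers of the elements of $S$ at $i$ and $j$ form a subset of $\Z/(p+q)$ invariant under adding $p$, hence under adding $\gcd(p,q)$. This gives $S_i=S_j$. So all the $S_i$ are equal to one set, which is invariant under adding each $d_i$ and does not contain $0$. Since $\gcd(d)=1$, it is empty.

Thus every gap is killed by some word. A shortest such word moves it through distinct gaps, so has length less than $|d|$. Killing the surviving gaps one at a time, we get a word of length less than $|d|^2$ that is nowhere defined. Parallel arrows define the same map, so we can spell this word with distinct arrows. Any ordering that begins with these arrows is aperiodic.
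\end{proof}

\section{Transport of flags}

From now on, an ordering of the arrows is fixed. A \emph{flag} is a family $F=(F_i)_{i\in Q_0}$, where $F_i$ is a chain of subspaces of $V_i$ containing $0$ and $V_i$. If $F$ is complete, $F_{i,s}$ denotes the member of $F_i$ of dimension $s$. So the proper non-zero members of a complete flag are indexed by the gaps.

Fix $x\in X$ and an arrow $a:i\to j$. Let $E=V_i\oplus V_j$ and let $K\subset E$ be the graph of $x_a$. The projection $\pr:E\to V_i$ identifies $K$ with $V_i$, and $K$ is the kernel of the map $\varphi:E\to V_j$ given by $\varphi(v,v')=v'-x_av$. The \emph{concatenation} $\F$ of $F_i$ and $F_j$ is the chain in $E$ formed by the $U\in F_i$ and the $V_i\oplus U$ with $U\in F_j$. We define the flag $F'=\Phi_a(F)$ by
$$F'_i=\{\pr(K\cap W)\mid W\in\F\},\qquad F'_j=\{\varphi(W)\mid W\in\F\},$$
and $F'_l=F_l$ at the other vertices. For consecutive members $W\subset W'$ of $\F$, we have an exact sequence
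\begin{equation}\label{EqSeq}
0\to (K\cap W')/(K\cap W)\to W'/W\to\varphi(W')/\varphi(W)\to0.
\end{equation}
In particular, $\Phi_a$ sends complete flags to complete flags. Set $\Phi=\Phi_r\cdots\Phi_1$. We call $F$ \emph{invariant} for $x$ if $\Phi(F)=F$. All of this is $G$-equivariant in the pair $(x,F)$.

\begin{Lemma}\label{LemmaExists}
Every $x\in X$ has a complete invariant flag.
\end{Lemma}

\begin{proof}
The map $\Phi$ preserves refinement. Iterating it on the trivial flag gives an increasing sequence of flags, which stabilizes at an invariant flag $F$. By \eqref{EqSeq}, no $\Phi_a$ decreases the number of graded pieces. So no piece splits while $F$ is transported, and \eqref{EqSeq} maps each piece isomorphically to a piece of the next flag. Thus $\Phi$ permutes the graded pieces of $F$ through linear isomorphisms, and it transports the refinements of $F$ by means of these isomorphisms. In each cycle of pieces, choose one piece and a complete flag in it that is stable under the return map, and transport this flag along the cycle. The resulting refinement of $F$ is complete and invariant.
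\end{proof}

We call $a$ \emph{transversal} to a complete flag $F$ if $K\cap\F_q=0$, where $\F_s$ is the member of $\F$ of dimension $s$. The pair $(x,F)$ is \emph{transversal} if each arrow $a$ is transversal to $\Phi_{a-1}\cdots\Phi_1(F)$.

\begin{Lemma}\label{LemmaUnique}
If the ordering is aperiodic, each $x\in X$ has at most one complete invariant flag $F$ with $(x,F)$ transversal.
\end{Lemma}

\begin{proof}
If $a$ is transversal to $F$, then $F'_{j,s}=\varphi(\F_s)$ and $F'_{i,s}=\pr(K\cap\F_{q+s})$. Hence the member of $F'$ at a gap $\gamma_a(g)$ is a function of $x$ and of the member of $F$ at $g$. The member at a gap outside the image of $\gamma_a$ comes from $\F_p=V_i$, so it depends on $x$ only. If $\gamma^m$ is nowhere defined, it follows that every member of $F=\Phi^m(F)$ is determined by $x$.
\end{proof}

\begin{Exam}
Take the Kronecker quiver with three arrows $i\to j$ and $d=(2,3)$. The gaps have numbers $1,3,4$, and each $\gamma_a$ acts by $4\mapsto1\mapsto3$ and is undefined at $3$. The flag in Lemma \ref{LemmaUnique} can only be
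$$F_{i,1}=x_3^{-1}(\im x_2),\qquad F_{j,1}=x_3\big(x_2^{-1}(\im x_1)\big),\qquad F_{j,2}=\im x_3.$$
\end{Exam}

\section{An open torus}\label{SecTorus}

In this section, we cut the transport of the standard flag into elementary steps and use the result to stratify $X$.

A \emph{decoration} of a complete flag is a choice of a generator of each graded line. Let $F^0$ be the standard flag with its standard decoration. Its graded lines are labelled by $D$. We will follow these labels during the transport, and we call them \emph{strands}.

Let $x\in X$, let $a:i\to j$ be an arrow, and suppose that the decorated flag $F^{a-1}$ has been defined. Choose a basis of $E$ that is adapted to the concatenation $\F$ of $F^{a-1}_i$ and $F^{a-1}_j$, lifts its decoration, and contains a basis of $K$. The set $J_a\subset\{1,\dots,p+q\}$ of positions of the vectors lying in $K$ does not depend on this choice. Move these vectors to the front by adjacent transpositions, first the leftmost one, then the next one, and so on. This takes $\ell_a\le pq$ transpositions, with equality exactly when $a$ is transversal to $F^{a-1}$.

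Each ordering of the basis that occurs defines a decorated flag of $E$, the strands moving with the basis vectors. Together with the flags $F^{a-1}_l$ for $l\neq i,j$, these are the \emph{states} at the \emph{times} $(a,0),\dots,(a,\ell_a)$. View $x_a$ as an endomorphism of $E$ vanishing on $V_j$. Applying $1-x_a$ to the last state gives the concatenation of decorated flags of $V_i$ and $V_j$. This defines $F^a$, whose underlying flag is $\Phi_a(F^{a-1})$. If $a$ is transversal, the positions of the strands have been permuted by $\rho_a$.

Our transpositions form a reduced word of a shortest coset representative. So, by the Bruhat decomposition, the states do not depend on the basis. Moreover, they identify the Schubert cell of all subspaces $K$ having a given set $J_a$ with the variety of all sequences of flags that start at $\F$ and in which each flag differs from the preceding one in exactly the prescribed member.

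Times are ordered lexicographically. A \emph{step} is a time $t=(a,m)$ with $m\geq1$, and we then write $t^-=(a,m-1)$.

During the arrow $a$, we order the standard basis of $E$ by putting the vectors of $V_j$ \emph{before} those of $V_i$. The \emph{pivot} of a non-zero vector is the last standard basis vector occurring in it. A decorated flag has a unique adapted basis $v_1,v_2,\dots$ that lifts the decoration and in which each $v_s$ has coefficient zero at the pivots of the earlier vectors. We call it the \emph{echelon basis}. For the echelon vector of the strand $\delta$ at time $t$, let $w_t(\delta)\in D$ be its pivot and $c^t_\delta\in k^\times$ the coefficient of this pivot. Thus $w_t$ is a permutation of $D$.

At the times $(a,0)$ and $(a,\ell_a)$, the member of dimension $p$ is complementary to $V_j$. So the first $p$ pivots lie in $V_i$ and the last $q$ echelon vectors lie in $V_j$. It follows that $w_t$ and $c^t$ do not change from time $(a,\ell_a)$ to time $(a+1,0)$.

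Consider a step $t$ that exchanges the positions $s$ and $s+1$, occupied at time $t^-$ by the strands $\delta$ and $\delta'$, respectively. The new state is obtained by replacing the echelon vectors $(v_s,v_{s+1})$ by $(v_{s+1}+z_tv_s,\,v_s)$, for a unique $z_t\in k$. There are three cases.
\begin{enumerate}[$(1)$]
\item An \emph{ascent}: $w_{t^-}(\delta)<w_{t^-}(\delta')$, and $z_t$ is arbitrary.
\item A \emph{descent}: $w_{t^-}(\delta)>w_{t^-}(\delta')$ and $z_t=0$.
\item A \emph{neutral} step: $w_{t^-}(\delta)>w_{t^-}(\delta')$ and $z_t\neq0$.
\end{enumerate}
In the first two cases, every strand keeps its pivot and its coefficient. In a neutral step, $\delta$ and $\delta'$ exchange their pivots, and
\begin{equation}\label{EqNeutral}
c^t_{\delta'}=z_t\,c^{t^-}_\delta,\qquad c^t_\delta=-z_t^{-1}c^{t^-}_{\delta'}.
\end{equation}

The \emph{itinerary} of $x$ consists of all the sets $J_a$ and all the permutations $w_t$. It is \emph{closed} if the underlying flag of $F^r$ is the standard one, a property that can be read from the pivots. We write $n_+,n_-,n_0$ for the numbers of ascents, descents and neutral steps.

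\begin{Lemma}\label{LemmaStrata}
Let $Z$ be the set of points having the same itinerary as a given point of $X$.
\begin{enumerate}[$(1)$]
\item The set $Z$ is locally closed, and stable under $B$ and under rescaling the arrows.
\item The functions $z_t$, for $t$ an ascent or a neutral step, give an isomorphism $Z\cong k^{n_+}\times(k^\times)^{n_0}$. Each $c^t_\delta$ is, up to sign, a Laurent monomial in the neutral $z_t$.
\item If the itinerary is closed, then $n_+=n_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set $Z$ is defined by successive rank conditions. The group $B$ fixes the standard flag and preserves pivots. Multiplying $x_a$ by a scalar amounts to rescaling the summand $V_j$ of $E$, which fixes $\F$, preserves pivots and does not change the underlying flag of $F^a$. This proves (1).

On $Z$, the states and the $z_t$ are regular functions of $x$. Conversely, values of the $z_t$ determine all the states, one after the other and regularly. At time $(a,\ell_a)$, the pivots show that the member of dimension $p$ is complementary to $V_j$. So it is the graph of a unique $x_a$, and this $x_a$ gives back the states we started with. With \eqref{EqNeutral}, this proves (2).

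The number of inversions in the sequence of pivots of the flag of $E$ goes up by one at an ascent, goes down by one at a descent, and is unchanged at a neutral step. At the times $(a,0)$ and $(a,\ell_a)$, it equals $pq$ plus the number of inversions in $V_i$ and $V_j$ of $F^{a-1}$ and $F^a$, respectively. Therefore $n_+-n_-$ is the total number of inversions of $F^r$, and (3) follows.
\end{proof}

Let $\Lambda=\Z^{n_0}$ be the lattice of exponents of the Laurent monomials $z^\lambda$ in the neutral $z_t$, and let $Z\to Y=(k^\times)^{n_0}$ be the projection. Up to scalars, the $z^\lambda$ are the units of $k[Z]$. So they are eigenvectors for every connected group acting on $Z$. In particular, they are $N$-invariant, they are homogeneous in each arrow, and there is $\wt\lambda\in\Z^D$ with $z^\lambda(\tau x)=\tau^{\wt\lambda}z^\lambda(x)$ for $\tau\in T$. Let
$$\Lambda_0=\{\lambda\in\Lambda\mid \wt\lambda\text{ is constant on the elements of $D$ at each vertex}\}.$$

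\begin{Prop}\label{PropTorus}
Assume that $d$ is a Schur root and that the ordering is aperiodic. There is a closed itinerary with the following properties.
\begin{enumerate}[$(1)$]
\item The pair $(x,F^0)$ is transversal for all $x\in Z$, and $n_+=n_-=\dim N$.
\item There is a homogeneous $f\in R$, vanishing nowhere on $Z$, such that restriction to $Z$ is an isomorphism $R[1/f]\to k[\Lambda_0]$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{LemmaExists}, $X$ is the union of the sets $GZ$ over the finitely many closed itineraries. Choose one for which $GZ$ is dense. Since $Z$ is $B$-stable,
$$n_0+n_+=\dim Z\ \ge\ \dim X-\dim N.$$
As $d$ is a Schur root, a general point of $Z$ has trivial stabilizer in $N$. Its $N$-orbit lies in a fibre of $Z\to Y$, so $n_+\ge\dim N$. Adding the two inequalities and using Lemma \ref{LemmaStrata}(3), we get
$$\dim X\le n_0+2n_+=\sum_a\ell_a\le\sum_{a:i\to j}d_id_j=\dim X.$$
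So all these inequalities are equalities, which proves (1). Orbits of unipotent groups on affine varieties are closed. Hence a general fibre of $Z\to Y$ is a single $N$-orbit, and $k[Z]^N=k[\Lambda]$.

The map $G\times^BZ\to X$ is dominant, and it is injective by (1) and Lemma \ref{LemmaUnique}. Being in characteristic zero, it is birational, and by Zariski's main theorem it is an isomorphism onto an open set $\Omega$. Let $f$ be an equation of the union of the components of codimension one of $X\setminus\Omega$. This union is stable under $G$ and under rescaling the arrows, so $f$ is a homogeneous element of $R$. We have $k[\Omega]=k[X][1/f]$ and $G=\SL_d\cdot B$. Therefore
$$R[1/f]=k[\Omega]^{\SL_d}=k[Z]^{B\cap\SL_d}=k[\Lambda]^{T\cap\SL_d}=k[\Lambda_0].\qedhere$$
\end{proof}

\section{The invariant bracket}

In this section, we keep the hypotheses and the itinerary of Proposition \ref{PropTorus}, and we compute a bracket in the coordinates $z_t$.

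Using the trace, a covector on $X$ is a family $\alpha=(\alpha_a)$ with $\alpha_a\in\Hom(V_j,V_i)$ for $a:i\to j$. At a point $x$, set $\mu_a(\alpha)=x_a\alpha_a-\alpha_ax_a\in\gl$. Then $\tr(\xi\mu_a(\alpha))=\tr(\alpha_a(\xi\cdot x_a))$ for $\xi\in\gl$, where $\xi\cdot x_a=\xi_jx_a-x_a\xi_i$. Define
\begin{equation}\label{EqPi}
\pi(\alpha,\alpha')=\sum_{a<b}\tr\big(\mu_a(\alpha)\mu_b(\alpha')-\mu_b(\alpha)\mu_a(\alpha')\big).
\end{equation}
This is a $G$-invariant polynomial bivector field. Evaluating it on differentials gives a skew-symmetric biderivation $\{-,-\}$ of $R$.

Let $X^\circ\supseteq Z$ be the open set of all $x$ with $(x,F^0)$ transversal. On $X^\circ$, the states depend regularly on $x$. For an arrow $a:i\to j$, let $\gl^a=\End(E)\times\prod_{l\neq i,j}\End(V_l)$, and let $\xi\mapsto\xi^\natural$ be the projection onto the block diagonal part $\gl$. Let $\bo^a\subset\gl^a$ be the upper triangular matrices for the ordering used to define pivots. They preserve $V_j$.

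Fix $x\in X^\circ$ and a time $t$ of the arrow $a$. Let $\bo^t\subset\gl^a$ be the stabilizer of the flags underlying the state at time $t$, and let $\nil^t$ be its nilpotent radical. An element $\zeta\in\bo^t$ acts on the graded line of each strand $\delta$ by a scalar $h_\delta$. We call $h\in k^D$ the \emph{diagonal} of $\zeta$. A tangent vector at $x$ moves the state at time $t$ by an element $\xi\in\gl^a$, unique modulo $\nil^t$. So $\tr(\zeta\xi)$ defines a covector at $x$, which we denote by $\alpha(t,\zeta)$.

\begin{Lemma}\label{LemmaBack}
Let $t$ be a time of $a:i\to j$, and let $\zeta\in\bo^t$ preserve $V_j$ and have diagonal $h$. Set $\alpha=\alpha(t,\zeta)$. Then $\alpha_b=0$ for $b>a$, and there are $\eta_0,\dots,\eta_a\in\gl$ with $\eta_a=\zeta^\natural$ such that the following hold.
\begin{enumerate}[$(1)$]
\item For $b\le a$, we have $\mu_b(\alpha)=\eta_b-\eta_{b-1}$. For $b<a$, the element $\eta_b$ preserves $F^b$ and has diagonal $h$.
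\item For $b<a$, we have $(\eta_{b-1}+\eta_b)\cdot x_b=0$.
\item If $\alpha'=\alpha(t',\zeta')$ with $t'\le t$, then $\tr\big(\alpha'_a((\eta_{a-1}+\eta_a)\cdot x_a)\big)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\xi\in\End(E)$ in blocks, with $\xi_{ji}:V_i\to V_j$. By moving the graph $K$, it moves $x_a$ by
$$\xi\cdot x_a=\xi_{ji}+\xi_{jj}x_a-x_a\xi_{ii}-x_a\xi_{ij}x_a.$$
The endomorphisms $\nu$ of $E=V_i\oplus V_j$ with $\im\nu\subseteq K\subseteq\ker\nu$ are those of the form
\begin{equation}\label{EqNu}
\nu=\begin{pmatrix}-\theta x_a&\theta\\-x_a\theta x_a&x_a\theta\end{pmatrix},\qquad\theta\in\Hom(V_j,V_i).
\end{equation}
They satisfy $\nu\cdot x_a=0$, $\nu^\natural=x_a\theta-\theta x_a$ and $\tr(\nu\xi)=\tr(\theta(\xi\cdot x_a))$.

Use the basis of $E$ that defines the states of the arrow $a$, and expand $\zeta$ in matrix units. Two strands cross at most once during $a$. A matrix unit in $\bo^t$ whose two strands have not crossed by time $t$ lies in $\bo^{t'}$ for all $(a,0)\le t'\le t$. If they have crossed, the unit sends a basis vector outside $K$ to one in $K$, so it has the form \eqref{EqNu}. Therefore $\zeta=\zeta_0+\nu$, where $\zeta_0$ has diagonal $h$ and lies in $\bo^{t'}$ for all $(a,0)\le t'\le t$, and $\nu\in\nil^t$ is given by \eqref{EqNu} for some $\theta$. Set $\eta_{a-1}=\zeta_0^\natural$. It preserves $F^{a-1}$ and has diagonal $h$.

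Consider a tangent vector that moves $F^{a-1}$ by $\xi\in\gl$ and $x_a$ by $\dot x_a$. Since $K$ lies in the open Schubert cell of $\F$, there is $\tilde\xi\in\xi+\nil^{(a,0)}$ with $\tilde\xi\cdot x_a=\dot x_a$. The state at time $t$ is an equivariant function of the state at time $(a,0)$ and of $K$, so it moves by $\tilde\xi$. Now
$$\tr(\zeta\tilde\xi)=\tr(\zeta_0\tilde\xi)+\tr(\nu\tilde\xi)=\tr(\eta_{a-1}\xi)+\tr(\theta\dot x_a).$$
The first term only involves the arrows before $a$. Hence $\alpha_a=\theta$ and $\mu_a(\alpha)=\nu^\natural=\eta_a-\eta_{a-1}$.

Since $\zeta$ preserves $V_j$ and $\zeta_0$ preserves $V_i$, the only off-diagonal blocks of $\zeta$ and $\zeta_0$ are $\zeta_{ji}=-x_a\theta x_a$ and $(\zeta_0)_{ij}=-\theta$. Their contributions to $(\zeta+\zeta_0)\cdot x_a$ cancel. As $\nu\cdot x_a=0$, we get
\begin{equation}\label{EqKey}
(\eta_{a-1}+\eta_a)\cdot x_a=2\,\zeta_0\cdot x_a=2\,\zeta\cdot x_a.
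\end{equation}
Statement (3) is trivial if $t'$ belongs to an earlier arrow. Otherwise, decompose $\zeta'=\zeta_0'+\nu'$ as above. By \eqref{EqKey}, the trace in (3) is $2\,\tr(\nu'\zeta_0)$. It vanishes because $\nu'\in\nil^{t'}$ and $\zeta_0\in\bo^{t'}$.

It remains to treat the term $\tr(\eta_{a-1}\xi)$, which is zero if $a=1$. Otherwise, let $b=a-1$ and $\tilde\zeta=(1+x_b)\eta_b(1-x_b)\in\gl^b$. The flag $F^b$ is obtained from the state at time $(b,\ell_b)$ by applying $1-x_b$. So $\tilde\zeta$ lies in $\bo^{(b,\ell_b)}$ and has diagonal $h$. It preserves the graph of $x_b$ and the space at the head of $b$, and $\tilde\zeta^\natural=\eta_b$. A variation of $x_b$ contributes to the motion of that state, compared with that of $F^b$, only a map from the tail to the head of $b$, and such maps are orthogonal to $\tilde\zeta$. Hence our term is $\alpha((b,\ell_b),\tilde\zeta)$. We repeat the argument with $\tilde\zeta$, and continue down to the first arrow. This gives (1). It also gives (2), by \eqref{EqKey} and because $\tilde\zeta\cdot x_b=0$.
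\end{proof}

We write $h\cdot h'$ for the standard scalar product on $k^D$, and we let permutations act by $(wh)_{w(\delta)}=h_\delta$. The echelon basis at a time $t$ of $a$ is adapted both to the state and, after reordering, to the flag stabilized by $\bo^a$. So every $h$ is the diagonal of some $\zeta\in\bo^t\cap\bo^a$, and the diagonal entries of the matrix of such a $\zeta$ are given by $w_th$. We call $\alpha(t,\zeta)$ \emph{admissible of type} $(t,h)$ when $\zeta\in\bo^t\cap\bo^a$ has diagonal $h$.

\begin{Lemma}\label{LemmaFormula}
Let $x\in Z$, and let $\alpha,\alpha'$ be admissible of types $(t,h)$ and $(t',h')$, with $t'\le t$. Then the restriction of $\alpha$ to $Z$ is $\sum_\delta h_\delta\,{\rm d}\log c^t_\delta$, the matrix $\sum_b\mu_b(\alpha)$ is upper triangular with diagonal entries $w_th-h$, and
$$\pi(\alpha,\alpha')=-(h+w_th)\cdot(w_{t'}h'-h').$$
\end{Lemma}

\begin{proof}
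Along $Z$ the pivots are constant. So the echelon basis at time $t$ moves by an element of $\bo^a$ whose diagonal entry at $w_t(\delta)$ is ${\rm d}\log c^t_\delta$. This proves the first claim. In Lemma \ref{LemmaBack}, the matrices $\eta_0$ and $\eta_a$ are upper triangular with diagonal entries $h$ and $w_th$, and $\sum_b\mu_b(\alpha)=\eta_a-\eta_0$. This proves the second. Finally, \eqref{EqPi} can be written as $\pi(\alpha,\alpha')=\sum_b\tr(\xi_b\mu_b(\alpha'))$, where only the terms with $b\le a$ contribute, and for these
$$\xi_b=\sum_{b'<b}\mu_{b'}(\alpha)-\sum_{b'>b}\mu_{b'}(\alpha)=(\eta_{b-1}+\eta_b)-(\eta_0+\eta_a).$$
The summands $\eta_{b-1}+\eta_b$ contribute nothing, by Lemma \ref{LemmaBack}(2) and (3). What is left is $-\tr\big((\eta_0+\eta_a)\sum_b\mu_b(\alpha')\big)$, the trace of a product of upper triangular matrices.
\end{proof}

For a neutral step $t$ with strands $\delta,\delta'$ as in \eqref{EqNeutral}, set $\beta_t=1_\delta-1_{\delta'}\in\Z^D$, where $1_\delta$ is the unit vector. Let $(\epsilon_t)$ be the standard basis of $\Lambda$, and define a skew-symmetric form on $\Lambda$ by
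$$\omega(\epsilon_t,\epsilon_{t'})=\beta_t\cdot\beta_{t'}\qquad\text{for } t>t'.$$
For $h\in\Z^D$, let $\kappa(h)\in\Lambda$ be the exponent of $\prod_\delta(c_\delta^{(r,\ell_r)})^{h_\delta}$.

\begin{Prop}\label{PropLog}
We have $\{z^\lambda,z^{\lambda'}\}=\omega(\lambda,\lambda')z^{\lambda+\lambda'}$ in $R[1/f]=k[\Lambda_0]$. Moreover, for every neutral step $t$ and all $\lambda\in\Lambda$,
$$\wt\,\epsilon_t=\beta_t,\qquad \wt\,\kappa(h)=\rho h-h,\qquad\omega(\kappa(h),\lambda)=-(h+\rho h)\cdot\wt\lambda.$$
\end{Prop}

\begin{proof}
Fix $x\in Z$. Let $\A$ be the space of covectors vanishing on the fibre of $Z\to Y$ through $x$, and let $\A_0\subseteq\A$ be those vanishing on $Z$. Then $\dim\A_0=n_-$, and $\A/\A_0$ is the cotangent space of $Y$. Admissible covectors lie in $\A$, by Lemma \ref{LemmaFormula}.

Let $t$ be a descent at the positions $s,s+1$. In the echelon basis at time $t$, let $\zeta_t$ send $v_{s+1}$ to $v_s$ and the other vectors to zero. The pivot of $v_s$ now precedes that of $v_{s+1}$, so $\alpha(t,\zeta_t)$ is admissible of type $(t,0)$ and lies in $\A_0$. The set $X^\circ$ is open in the variety of sequences of flags described in Section \ref{SecTorus}. Hence there is a tangent vector that fixes all states before time $t$ and, at time $t$, moves the member of dimension $s$ in the direction of $v_{s+1}$. The covector $\alpha(t,\zeta_t)$ is non-zero on it, while the covectors of earlier times vanish on it. So the $\alpha(t,\zeta_t)$ form a basis of $\A_0$.

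For a neutral step $t$, let $\alpha_t$ be an admissible covector of type $(t,1_{\delta'})$ minus one of type $(t^-,1_\delta)$. By \eqref{EqNeutral}, it restricts to ${\rm d}\log z_t$. Thus admissible covectors span $\A$. Lemma \ref{LemmaFormula} now gives $\pi(\A_0,\A)=0$, so $\pi$ induces a form on $\A/\A_0$.

Since $w_t(\delta')=w_{t^-}(\delta)$, the same lemma shows that the diagonal entries of $\sum_b\mu_b(\alpha_t)$ are $\beta_t$, which means that $\wt\,\epsilon_t=\beta_t$. It also gives $\pi(\alpha_t,\alpha_{t'})=\beta_t\cdot\beta_{t'}$ for $t>t'$. So, in the basis ${\rm d}\log z_t$, the induced form is $\omega$. The differentials of elements of $R[1/f]$ lie in $\A$, and elements of $R[1/f]$ are determined by their restrictions to $Z$. This proves the formula for the bracket.

The itinerary is closed and all arrows are transversal, so $w_{(r,\ell_r)}=\rho$. The formulas for $\kappa(h)$ follow from Lemma \ref{LemmaFormula}, applied to the last time.
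\end{proof}

Aperiodicity has so far served to make the invariant flag unique. It also gives the non-degeneracy that we need.

\begin{Prop}\label{PropNondeg}
If $\lambda\in\Lambda_0$ satisfies $\deg z^\lambda=0$ and $\omega(\lambda,\Lambda_0)=0$, then $\lambda=0$.
\end{Prop}

\begin{proof}
We work with rational coefficients. We first claim that a vector $\lambda'=\sum_t\lambda'_t\epsilon_t$ with $\wt\lambda'=0$ and $\omega(\lambda',\Lambda)=0$ is zero. Otherwise, let $t$ be the last step with $\lambda'_t\neq0$. Then
$$\omega(\lambda',\epsilon_t)=-\sum_{t'<t}\lambda'_{t'}\beta_{t'}\cdot\beta_t=\lambda'_t\,\beta_t\cdot\beta_t=2\lambda_t'\neq0,$$
which proves the claim.

Now let $\lambda$ be as in the statement. Its $\Gamma$-degree is zero, so $\wt\lambda=0$. Since $\omega(\lambda,-)$ vanishes on $\Lambda_0$, there is $h\in\mathbb{Q}^D$, with sum zero at each vertex, such that $\omega(\lambda,\lambda')=h\cdot\wt\lambda'$ for all $\lambda'\in\Lambda$. By Proposition \ref{PropLog}, for every $h'$,
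$$h\cdot(\rho h'-h')=\omega(\lambda,\kappa(h'))=(h'+\rho h')\cdot\wt\lambda=0.$$
Hence $\rho h=h$. The claim then applies to $\lambda+\frac12\kappa(h)$ and gives $\lambda=-\frac12\kappa(h)$. It remains to prove that $h=0$.

For $(i,s)\in D$, let $P_a(i,s)$ be the sum of the $h_\delta$ over the strands that occupy the positions $(i,1),\dots,(i,s)$ in $F^a$. Let $\alpha$ be admissible of type $((r,\ell_r),h)$. The degree of $\kappa(h)$ in an arrow $a:i\to j$ is $\tr(\alpha_ax_a)$, the trace of $\mu_a(\alpha)$ on $V_j$. By Lemma \ref{LemmaBack}(1), this is $P_a(j,d_j)-P_{a-1}(j,d_j)$. These degrees vanish, and the arrow $a$ does not change the sum of the totals at $i$ and $j$. As $P_0(l,d_l)=0$ for every vertex $l$, we get $P_a(l,d_l)=0$ for all $a$ and $l$.

Consequently, for the gap $g$ with number $s$, the value $P_{a-1}(g)$ is the sum of $h$ over the first $s$ strands of the concatenation. The first $q$ of these strands go to $j$, so they have sum zero. It follows that $P_a(\gamma_ag)=P_{a-1}(g)$ when $\gamma_ag$ is defined, and that $P_{a-1}(g)=0$ when it is not. We also have $P_r=P_0$, because $\rho h=h$. By aperiodicity, $P_0$ vanishes at every gap. Hence $h=0$.
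\end{proof}

\section{The ring of semi-invariants of an aperiodic Schur root}

We can now state and prove our main result.

\begin{Theo}\label{MainTheo}
Let $Q$ be an acyclic quiver and let $d$ be an aperiodic Schur root. Then $\SI(Q,d)$ is an upper cluster algebra of full rank, and all of its variables, frozen or not, are $\Gamma$-homogeneous and homogeneous in each arrow. For each aperiodic ordering, the prime factors of the semi-invariant $f$ of Proposition \ref{PropTorus} form, after rescaling, an extended cluster of such a structure, and \eqref{EqPi} defines a Poisson bracket that is log-canonical in this cluster.
\end{Theo}

\begin{proof}
Propositions \ref{PropTorus}, \ref{PropLog} and \ref{PropNondeg} verify the hypotheses of Proposition \ref{PropCriterion} for the lattice $\Lambda_0$. The Jacobi identity holds because the bracket is log-canonical on $R[1/f]$.
\end{proof}

\begin{Cor}\label{CorMain}
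The ring $\SI(Q,d)$ is a graded upper cluster algebra in each of the following cases.
\begin{enumerate}[$(1)$]
\item The quiver $Q$ is a Kronecker quiver, with any number of arrows, and $\gcd(d)=1$.
\item The underlying graph of $Q$ is a tree, and $d$ is a Schur root with $\langle e,d\rangle\neq\langle d,e\rangle$ for all dimension vectors $e\le d$ other than $0$ and $d$.
\item The quiver $Q$ has enough arrows for $d$, and $\gcd(d)=1$.
\end{enumerate}
\end{Cor}

\begin{proof}
For Schur roots, combine Theorem \ref{MainTheo} with Propositions \ref{PropKron}, \ref{PropTree} and \ref{PropMany}. In case (1), an indivisible $d$ that is not a Schur root has a dense orbit in $X$ \cite{Kac}. Then $R$ is a polynomial ring on homogeneous generators \cite{SK}, and we declare all of them frozen.
\end{proof}

When $\langle d,d\rangle<0$, the ring in (1) is the homogeneous coordinate ring of a smooth projective Kronecker moduli space. The condition in (2) is the coprimality used in \cite{FRS} to construct Fano quiver moduli.

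\begin{Exam}
Let $Q$ have four arrows from vertices of dimension one to a vertex of dimension two. A point of $X$ consists of four vectors $x_1,\dots,x_4\in k^2$, and we set $\Delta_{ab}=\det(x_a,x_b)$. There is one gap, and every arrow kills it. The invariant flag is the line spanned by $x_4$, and transversality means that $\Delta_{14}\Delta_{12}\Delta_{23}\Delta_{34}\neq0$. The itinerary has eight steps. The first step of the first arrow is an ascent, the first step of the last arrow is a descent, and the other six are neutral. This adds the condition $\Delta_{24}\neq0$. So the extended cluster consists of these five minors. Only $\Delta_{24}$ is mutable, with exchange relation
$$\Delta_{24}\Delta_{13}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.$$
We recover the structure of type $\mathbb{A}_1$ found in \cite{PW} for the isotropic root of $\widetilde{\mathbb{D}}_4$.
\end{Exam}

\section{Divisible dimension vectors}

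In this section, we show that the divisibility of $d$ obstructs all homogeneous cluster structures, whether upper or not and whatever their rank. We set $n=\gcd(d)$.

\begin{Theo}\label{TheoNo}
Assume that the $\sigma$-stable locus $X^s$ has a complement of codimension at least two in $X$. Assume that $R$ is a cluster algebra or an upper cluster algebra having an extended cluster of $\Gamma$-homogeneous elements. Then every central simple algebra of degree $n$, over every field containing $k$, is cyclic. In particular, $n$ is squarefree.
\end{Theo}

\begin{proof}
The quotient map $X^s\to M$ is a principal $G/k^\times$-bundle over a smooth variety. The central extension $G$ of $G/k^\times$ defines a class $\alpha\in{\rm Br}(M)$. For each $i$, it is represented by an Azumaya algebra of degree $d_i$. So its index over $k(M)$ divides $n$.

Let $f$ be the product of the elements of the extended cluster. By the Laurent phenomenon, $R[1/f]$ is the ring of Laurent polynomials in these elements. Its part of $\Gamma$-degree zero is $k[X_f]^G$, and it is the coordinate ring of a torus $Y$. A rational invariant is a quotient of two semi-invariants of the same weight. Dividing both by a monomial of this weight shows that $k(Y)=k(X)^G=k(M)$.

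Let $C$ be a prime divisor of $Y$. The quotient map $X_f\to Y$ is surjective, so some $G$-stable prime divisor of $X_f$ dominates $C$. This divisor meets $X^s$ and gives a prime divisor of $M$. The local ring of the latter dominates that of $C$, so the two discrete valuation rings coincide. Thus $\alpha$ is unramified along $C$. By purity of the Brauer group, $\alpha\in{\rm Br}(Y)$.

The Brauer group of a torus is generated by symbols of characters \cite{Magid}. By the normal form of alternating forms, $\alpha$ is the class of a tensor product of symbol algebras $(u_l,v_l)$, for $1\le l\le m$, formed with primitive roots of unity of orders $n_l>1$. Here $n_{l+1}$ divides $n_l$, and $u_1,v_1,\dots,u_m,v_m$ are part of a basis of characters. This product is a central localization of a twisted Laurent polynomial ring, hence a division algebra. Therefore $n_1\cdots n_m$ divides $n$.

Let $W$ be a dense open set common to $M$ and $Y$, and let $A$ be a central simple algebra of degree $n$ over a field $L\supseteq k$. Writing $V_i=k^n\otimes k^{d_i/n}$ embeds ${\rm PGL}_n$ in $G/k^\times$. The twist of $X$ by the ${\rm PGL}_n$-torsor of $A$ is a vector space over $L$, so it has an $L$-point lying over $W$. This gives a point of $W(L)$ at which $\alpha$ specializes to the class of $A$. Taking $A$ of exponent $n$, we see that $n$ divides the order of $\alpha$. Hence, if $n>1$, we have $m=1$ and $n_1=n$. So every $A$ is Brauer equivalent, and thus isomorphic, to a symbol algebra of degree $n$.

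If $\ell^2$ divides $n$ for a prime $\ell$, the tensor product of the symbol algebras $(s_1,t_1)$ and $(s_2,t_2)$ of degrees $\ell$ and $n/\ell$ over $k((s_1))((t_1))((s_2))((t_2))$ is not cyclic \cite{Am}. So $n$ is squarefree.
\end{proof}

\begin{Cor}\label{CorNo}
Assume that $Q$ has enough arrows for $d$, or that $Q$ is a Kronecker quiver and $\langle d,d\rangle<0$. If $n$ is not squarefree, then $\SI(Q,d)$ has no cluster or upper cluster structure with $\Gamma$-homogeneous variables. If $n\geq3$ is squarefree, the existence of such a structure implies that all central simple algebras of degree $n$ over fields containing $k$ are cyclic.
\end{Cor}

\begin{proof}
We have $n\geq3$ in both statements. In the first case, Proposition \ref{PropMany}(1) allows us to apply Theorem \ref{TheoNo}. In the second, write $d=(p,q)$. Reflections at the source or the sink preserve $n$ and the $\Gamma$-graded ring $R$ \cite{Kac,SW}, so we may assume that $2p\le rq$ and $2q\le rp$. Let $d=e+e'$ with $e,e'$ non-zero and $\sigma(e)\ge0$. As in Proposition \ref{PropMany}, it suffices to show that $-\langle e,e'\rangle\ge2$.

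If $e$ is proportional to $d$, then $-\langle e,e'\rangle\ge n-1\geq 2$. Otherwise, $\sigma(e)=\langle e',e\rangle-\langle e,e'\rangle$ is a positive multiple of $rn$. Our two inequalities on $p,q$ give
$$\langle e,e'\rangle+\langle e',e\rangle\le-rpq\,(e_1/p-e_2/q)^2\le0,$$
and hence $-\langle e,e'\rangle\ge rn/2\geq 2$.
\end{proof}

Whether all division algebras of a given prime degree at least five are cyclic is a classical open problem. For quivers with enough arrows, Corollaries \ref{CorMain} and \ref{CorNo} settle the upper cluster form of the question of \cite{PW} except when $\gcd(d)$ is squarefree and greater than one. We expect the answer in the remaining case to be negative, apart from small dimensions.

\begin{Conj}
Assume that $Q$ has enough arrows for $d$ and that $d_i\geq3$ for all $i$. Then $\SI(Q,d)$ is an upper cluster algebra of full rank with $\Gamma$-homogeneous variables if and only if $\gcd(d)=1$.
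\end{Conj}

\end{document}
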